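# Permanent stationary chimera states of arbitrary size in a ring of identical Wien-bridge oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chimera-like patterns have been measured in a ring of resistively coupled Wien-bridge oscillators, but simulations of the ring gave no incoherent domain and gave stationary domains only with an impurity. We prove that the Kirchhoff equations of the homogeneous model circuit have attracting stationary chimeras at high gain. For any $m\ge3$ and $M\ge1$, a ring of $2m+M$ oscillators supports a state in which $2m$ consecutive oscillators stay phase-locked forever, while the other $M$ drift at pairwise different frequencies. The phase lag $\alpha$ may take any value in $(3\pi/8,\pi/2)$ outside a finite set. The frequency profile follows from an algebraic recursion, and the state survives small changes of all components. The same result holds for Stuart–Landau oscillators with linear nearest-neighbor coupling.

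## I. Introduction

In a chimera state, an array of identical oscillators divides into a locked domain and a drifting one [1,2]. Most of the theory concerns non-local coupling in the continuum limit [3]. On finite rings of phase oscillators, the classical chimeras are found numerically to wander and eventually collapse [4].

Ashwin and Burylko gave a definition suited to finite networks, the *weak chimera*, in which some mean frequencies coincide and others differ [5]. They proved that such attractors exist in networks of weakly coupled modules, and Bick and Ashwin extended the construction to chaotic modules [6]. With local coupling, chimeras have been studied using an auxiliary diffusing variable [7] or bistable units [8], and amplitude chimeras have been computed for Stuart–Landau rings [9]. For chains of bistable units, synchronized patches on a quiescent background have been constructed rigorously [10].

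Among experiments on rings, weak chimeras were seen with eight nanomechanical oscillators [11]. The work closest to ours is that of English *et al.* [12], who observed stationary and traveling chimera-like states in 32 Wien-bridge oscillators and derived a circuit model. Their simulations showed traveling in-phase and anti-phase domains, neither of them incoherent. A stationary pattern appeared only with an impurity of about 25%. They suggested that inhomogeneity pins the measured domains, and that the non-local effective coupling may be responsible for the patterns.

Here we show that the model circuit can sustain a stationary chimera with neither ingredient. The sizes of the locked and drifting domains can be prescribed, no two drifting oscillators share a frequency, and the pattern lasts for all time on an open set of initial conditions. To our knowledge, no attracting chimera has been proved to exist for this circuit. Nor do we know of such a proof, with domains of arbitrary size, for the nearest-neighbor Stuart–Landau ring. Our results are analytical and concern a parameter regime different from the measured one.

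Several tools are borrowed. We work near a singular Hopf point [13] and use the anti-continuum limit [14], in which quasiperiodic breathers [15] and breathers with empty sites [16] are known for conservative lattices. Saturation of growth through an amplitude-dependent frequency goes back to Bretherton and Spiegel [17]. The new element is a self-sustained staircase of amplitudes, attached to a locked cluster, whose existence and stability can be established at every length.

Section II specifies the circuit, and Sec. III reduces it to averaged equations. The chimera is constructed in Sec. IV and its stability is proved in Sec. V. Section VI states the theorem for the circuit and discusses its scope, and Sec. VII concludes. Two normal-form calculations are placed in the Appendix.

## II. Circuit setup

We use the bi-directional ring of Ref. [12]. Each op-amp output feeds the non-inverting inputs of both neighbors through $R_+$ and their inverting inputs through $R_-$. The gain resistors are a constant $R_1$ and $R_2=R_{20}(1+bV^2)$.

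Let $V_n$ and $W_n$ be the input and output voltages in units of $b^{-1/2}$. Primes denote derivatives in $\tau=t/RC$. Put

$$\rho=\frac{R}{R_+},\quad \gamma=\frac{R_1}{R_-},\quad G=\frac{R_1}{R_{20}},\quad f(V)=\frac{V}{1+V^2},$$

and $(SW)_n=W_{n+1}+W_{n-1}$. Kirchhoff's laws at the two inputs read

$$V''+(3+2\rho)V'+(1+2\rho)V=W'+\rho S(W+W'),\tag{1}$$

$$(1+\gamma S)W=(1+2\gamma)V+Gf(V).\tag{2}$$

For $\gamma<1/2$ these define a smooth flow in $(V,V')$.

These are the node equations in the appendix of Ref. [12]. The combined equations printed in that paper take $R_2$ outside a time derivative and outside $(1+\gamma S)^{-1}$, which is exact only for constant $R_2$. Our results concern Eqs. (1) and (2), without that simplification.

We describe the circuit by $\rho$, an angle $\alpha\in(3\pi/8,\pi/2)$, and a small number $\epsilon>0$. Define

$$\delta=\pi-2\alpha\in(0,\pi/4),\qquad \sigma=\sin\delta,\qquad \kappa=\frac{3\rho}{2\epsilon\sin\alpha},$$

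and choose

$$\gamma=\rho(1-\cot\alpha),\qquad G=\frac{(1+2\gamma)^2}{\rho(1+2\gamma+2\rho d)},\qquad d=2+2(\rho-\gamma)-2\kappa\epsilon^2\sigma.\tag{3}$$

In terms of resistances, the range of $\alpha$ is $2-\sqrt2<R_1R_+/(RR_-)<1$. We always fix $\alpha$ first, then take $\epsilon$ small, and then take $\rho$ small. Thus $G\approx1/\rho$ is large.

The coupling gives the ring a uniform DC equilibrium $V_n=\bar V>0$, where

$$1+\bar V^2=\frac{2\rho G}{1+2\gamma}.$$

By Eq. (3), $\bar V=1+O(\rho)$ and $Gf'(\bar V)=d$. The chimera oscillates about this self-generated offset.

## III. The reduced model

Let $h=-1/[Gf''(\bar V)]=2\rho+O(\rho^2)$. We define the complex amplitude and the continuous phase of each oscillator directly from its voltage:

$$B_n=\frac{V_n-\bar V-iV_n'}{2h\sqrt{6\kappa}},\qquad \Phi_n=\arg B_n.\tag{4}$$

Part 1 of the Appendix gives a change of variables $B=A+O(\rho^{1/2})$ after which

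$$A'=i(1+\rho)A+\kappa\,\mathcal N(A)+O(\rho^{3/2}),\tag{5}$$

uniformly on bounded sets at fixed $\epsilon$. Here $\mathcal N$ is the right-hand side of

$$\dot A_n=-i|A_n|^2A_n+\epsilon e^{-i\alpha}(A_{n+1}+A_{n-1})-\epsilon^2\sigma A_n.\tag{6}$$

So $\alpha$ is the Sakaguchi phase lag of the coupling. At $\gamma=0$, the first relation in Eq. (3) gives the value $\pi/4$ found at low gain in Ref. [18]. In contrast to that regime, the frequency now depends on the amplitude. We study Eq. (6) and return to the circuit in Sec. VI.

Let $N=2m+M$, and label the sites $-2m+1,\dots,M$, with $M+1\equiv-2m+1$. There are three kinds of site:

- the $m$ *antinodes* $0,-2,\dots,-2(m-1)$;
- the $m$ *nodes* $-1,-3,\dots,-2m+1$, whose amplitudes will be of order $\epsilon$;
- the $M$ *drifting sites* $1,\dots,M$.

Antinodes and nodes form the locked domain. Antinodes and drifting sites are called *active*. At an active site we write $A_n=\sqrt{J_n}e^{i\phi_n}$, with an extra factor $(-1)^j$ at the antinode $-2j$. At a node $l$ we separate off the response forced by its neighbors:

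$$A_l=\epsilon\left[ie^{-i\alpha}\left(\frac1{\bar A_{l-1}}+\frac1{\bar A_{l+1}}\right)+\zeta_l\right].\tag{7}$$

We seek a state with $J_n\approx I_0$ at all antinodes and $J_n\approx I_n$ at the drifting sites. Suppose that these positive numbers satisfy

$$\sum_{n=0}^Mc_nI_n\ne0\quad\text{for all integer vectors with }0<\sum_n|c_n|\le12.\tag{8}$$

This will be verified in Sec. IV.

Part 2 of the Appendix then gives a change of $(\phi,J,\zeta)$, of size $O(\epsilon)$, that turns Eq. (6) into a *normal form* plus a remainder $O(\epsilon^5)$. The normal form depends on the angles only through differences of antinode phases. Its $\zeta$ equations are odd in $\zeta$, and the others are even. It begins as follows:

$$\dot J_n=2\epsilon^2\Big[-\sigma J_n+\sigma\sum_{j=n\pm1}\frac{J_n^2}{(J_n-J_j)^2}-\sum_r\sqrt{\frac{J_n}{J_r}}\,\sin(\delta+\phi_r-\phi_n)\Big]+O(\epsilon^3),\tag{9}$$

$$\dot\phi_n=-J_n+\epsilon^2\Big[g_n(J)+\sum_r\frac{\cos(\delta+\phi_r-\phi_n)}{\sqrt{J_nJ_r}}\Big]+O(\epsilon^3),\tag{10}$$

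$$\dot\zeta_l=-\epsilon^2(\sigma+i\varpi_l)\zeta_l+O(\epsilon^3).\tag{11}$$

In Eq. (9), $J_j$ is read as zero when $j$ is a node. If $n$ is an antinode, $r$ runs over the antinodes among $n\pm2$. For a drifting site the sums over $r$ are empty. The functions $g_n$ and $\varpi_l$ are real and smooth, and their values will not matter.

The second term of Eq. (9) sustains the drifting domain. An oscillator drives a detuned neighbor, and the phase-lagged response returns energy to it.

## IV. Construction of the chimera state

Let $\theta_j=\phi_{-2(j-1)}-\phi_{-2j}$ for $1\le j<m$, and put

$$p(\theta)=1-\frac{\sin(\delta-\theta)}{\sin\delta}.$$

This function increases on $[-\delta,\delta]$, with $p(0)=0$ and $p(\delta)=1$. With the conventions $I_{M+1}=0$ and $\theta_m=\delta$, the bracket in Eq. (9) vanishes when

$$I_n=\frac{I_n^2}{(I_n-I_{n-1})^2}+\frac{I_n^2}{(I_{n+1}-I_n)^2},\qquad 1\le n\le M,\tag{12}$$

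$$I_0=\frac{I_0^2}{(I_1-I_0)^2}+p(\theta_1),\qquad I_0=p(-\theta_j)+p(\theta_{j+1}),\quad 1\le j<m.\tag{13}$$

We show that there is exactly one solution with

$$0<I_0<I_1<\dots<I_M,\qquad 0<\theta_1<\dots<\theta_{m-1}<\delta.$$

*The drifting domain.* Put $u_n=I_n/(I_{n+1}-I_n)$, so that $u_M^2=1$, and write $u=u_0$. Equation (12) becomes

$$I_n=(1+u_{n-1})^2+u_n^2,\qquad I_{n-1}=\frac{u_{n-1}}{1+u_{n-1}}\,I_n.$$

In particular,

$$H_M(u):=I_0-u^2=u+\frac{u\,u_1^2}{1+u}.\tag{14}$$

We claim that each $u>0$ determines exactly one increasing positive solution of Eq. (12). Moreover, this solution is analytic in $u$ on $[0,\infty)$, with $H_M(0)=0$ and $H_M'\ge1$.

For $M=1$ the claim follows from $u_1^2=1$. For $M>1$, the numbers $I_1,\dots,I_M$ must solve the problem of length $M-1$ with parameter $u_1$. The one remaining equation is

$$H_{M-1}(u_1)=(1+u)^2.\tag{15}$$

By induction it has a unique positive root $u_1$, analytic and increasing in $u$. Equation (14) then gives $H_M(0)=0$ and $H_M'\ge1$, which proves the claim.

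Equation (12) also implies

$$I_n-I_{n-1}>\sqrt{I_n}>1,\qquad 1\le n\le M.\tag{16}$$

*The locked domain.* Define an increasing function $\chi$ on $[0,1]$ by $\chi(p(\theta))=-p(-\theta)$. For $p_j=p(\theta_j)$, Eq. (13) reads

$$p_1=H_M(u),\qquad p_{j+1}=I_0(u)+\chi(p_j),\qquad p_m=1.\tag{17}$$

At $u=0$ the recursion gives $p_j=0$ for all $j$. For $u>0$ we have $p_2>I_0>p_1>0$, and hence $p_1<p_2<\dots<p_m$. As long as they remain in $[0,1]$, the $p_j$ are continuous and strictly increasing in $u$. Since $p_1\ge u$, there is exactly one $u=u(\delta)$ at which $p_m=1$. This gives the required solution.

We will need a bound on $u$. For $0<\theta\le\delta$,

$$\frac{-p(-\theta)}{p(\theta)}=\frac{\cos(\delta+\theta/2)}{\cos(\delta-\theta/2)}>\cos\frac{3\pi}8>\frac13.$$

As $m\ge3$, it follows that $1\ge p_3>I_0+p_2/3>4I_0/3$. Together with Eq. (14), this gives

$$u+u^2\le I_0<\tfrac34,\qquad\text{so}\qquad u<\tfrac12.\tag{18}$$

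*Absence of resonances.* The functions $I_0(u),\dots,I_M(u)$ are linearly independent over the reals. To see this, set $v=1+u$. By Eq. (15), $I_1,\dots,I_M$ extend to even analytic functions of $v$ on the whole real line. For $M=1$ this is simply $I_1=1+v^2$.

Since $I_0=I_1-I_1/v$, an identity $\sum c_nI_n\equiv0$ would give

$$c_0I_1=v\Big(c_0I_1+\sum_{n\ge1}c_nI_n\Big)$$

for all real $v$. The left side is even and the right side is odd, so both vanish. Thus $c_0=0$, and induction on $M$ shows that every $c_n$ is zero. Each of the finitely many sums in Eq. (8) therefore has finitely many zeros in $0\le u\le1/2$.

Next, the map $\delta\mapsto u(\delta)$ is injective. Indeed,

$$p(\theta)=1-\cos\theta+\cot\delta\,\sin\theta,\qquad \chi(p(\theta))=p(\theta)-2(1-\cos\theta).$$

At a fixed value of $p$ in $(0,1]$, increasing $\delta$ strictly increases $\theta$ and so strictly decreases $\chi$. The functions $H_M$ and $I_0$ do not involve $\delta$. Hence two different values of $\delta$ cannot give $p_m=1$ with the same $u$.

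It follows that Eq. (8) holds for all but finitely many $\alpha$. We fix such an $\alpha$ from now on.

## V. Stability

We linearize the leading terms of Eqs. (9) and (10) about the solution just found. Let $\varphi,a\in\mathbb R^m$ be the perturbations of the antinode phases and intensities. The vector $\varphi$ is taken modulo the constant vector $\mathbf 1$. Write $J_n=I_n(1+\xi_n)$ at the drifting sites, and define

$$k_n=\frac{2I_nI_{n+1}}{(I_{n+1}-I_n)^3}.$$

Then $k_n>0$ for $n<M$, and $k_M=0$. By Eq. (18),

$$k_0=\frac{2u^2(1+u)}{I_0}\le2u<1.\tag{19}$$

Introduce the matrices

$$(L\varphi)_n=2\sum_r\cos(\delta+\phi_r-\phi_n)(\varphi_n-\varphi_r),$$

$$(P\varphi)_n=\frac1{I_0}\sum_r\sin(\delta+\phi_r-\phi_n)(\varphi_n-\varphi_r),$$

and let $e_0$ be the unit vector at site $0$. The linearized equations are

$$\begin{aligned}
\dot\varphi&=-a+\epsilon^2P\varphi+O(\epsilon^2)(a,\xi),\\
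\dot a&=\epsilon^2\big[L\varphi-(2\sigma+P)a+2\sigma k_0(a_0-I_0\xi_1)e_0\big],\\
\dot\xi_n&=-2\sigma\epsilon^2\big[\xi_n+k_n(\xi_{n+1}-\xi_n)+k_{n-1}(\xi_n-\xi_{n-1})\big].
\end{aligned}\tag{20}$$

In the last line $1\le n\le M$, and $\xi_0$ stands for $a_0/I_0$.

The matrix $L$ is tridiagonal with zero row sums. Its entries next to the diagonal, $-2\cos(\delta\pm\theta_j)$, are negative because $\theta_j<\delta<\pi/4$. Hence $L$ is similar, through a positive diagonal matrix, to an irreducible symmetric tridiagonal matrix. Its eigenvalues are real and simple, and by Gershgorin's theorem $0=\lambda_0<\lambda_1<\dots<\lambda_{m-1}$.

Let $w_\mu$ be the diagonal entry, at site $0$, of the spectral projector of $\lambda_\mu$. The same similarity shows that $w_\mu\ge0$ and $\sum_\mu w_\mu=1$.

*Slow modes.* Set $a=I_0\xi_0\mathbf 1$ and project the second line of Eq. (20) onto the zero mode. Since $P\mathbf 1=0$, we obtain

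$$\dot\xi_0=-2\sigma\epsilon^2\big[\xi_0+w_0k_0(\xi_1-\xi_0)\big].$$

With the third line of Eq. (20), this is a closed system $\dot\xi=2\sigma\epsilon^2T\xi$. In the time scaled by $2\sigma\epsilon^2$, the differences $\eta_n=\xi_{n+1}-\xi_n$ satisfy

$$\begin{aligned}
\dot\eta_0&=-\eta_0-k_1\eta_1-(1-w_0)k_0\eta_0,\\
\dot\eta_n&=-\eta_n-k_{n+1}\eta_{n+1}+k_{n-1}\eta_{n-1},\qquad 1\le n<M.
\end{aligned}$$

For $E=\sum_{n=0}^{M-1}k_n\eta_n^2$, the cross terms cancel and

$$\tfrac12\dot E=-E-(1-w_0)k_0^2\eta_0^2.\tag{21}$$

Thus $\eta$ decays exponentially, and then so does $\xi_0$. All eigenvalues of $T$ have negative real part, whatever the value of $M$.

*Persistence of the equilibrium.* On the invariant set $\zeta=0$ of the normal form, consider the equations $\dot\theta_j=0$ and $\epsilon^{-2}\dot J_n=0$. Their Jacobian at $\epsilon=0$ is invertible. Indeed, a null vector must have $a=I_0\xi_0\mathbf 1$. Projection gives $T\xi=0$, so $\xi=0$. Then $L\varphi=0$, so $\varphi$ is constant.

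The implicit function theorem now gives an equilibrium of the $(\theta,J,\zeta)$ equations of the full normal form, within $O(\epsilon)$ of the solution of Sec. IV. From here on, perturbations are measured from this equilibrium.

*Oscillatory modes.* In the exact linearization, $L$ is replaced by a real matrix $L_\epsilon=L+O(\epsilon)$ with $L_\epsilon\mathbf 1=0$. Its eigenvalues, still called $\lambda_\mu$, remain real and simple. Let $\Pi$ project onto its nonzero modes. Write $a=I_0\xi_0\mathbf 1+\epsilon y$, and take $y$ and $\varphi$ in the range of $\Pi$. Up to matrices of size $O(\epsilon^3)$,

$$\begin{aligned}
\dot\varphi&=-\epsilon y+\epsilon^2\Pi P\varphi+O(\epsilon^2)\xi,\\
\dot y&=\epsilon(L_\epsilon\varphi+D_\epsilon\xi)+\epsilon^2\Pi\big(-2\sigma-P+2\sigma k_0e_0e_0^{\mathsf T}\big)y,\\
\dot\xi&=2\sigma\epsilon^2T\xi,
\end{aligned}$$

where $D_\epsilon$ is bounded and maps into the range of $\Pi$. Using $\varphi+L_\epsilon^{-1}D_\epsilon\xi$ as the new $\varphi$ removes $D_\epsilon$ and otherwise preserves this form.

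In the eigenbasis of $L_\epsilon$, put $z_\mu=y_\mu+i\sqrt{\lambda_\mu}\,\varphi_\mu$. The terms of order $\epsilon$ are now diagonal. They have the distinct eigenvalues $\mp i\epsilon\sqrt{\lambda_\mu}$ on $z_\mu,\bar z_\mu$, and they vanish on $\xi$.

A linear change of variables $1+O(\epsilon)$ therefore removes all terms of order $\epsilon^2$ that connect different eigenspaces. What remains is the block $2\sigma\epsilon^2T$, together with a diagonal entry for each $z_\mu$ whose real part is

$$\frac{\epsilon^2}{2}\big[P_{\mu\mu}+(-2\sigma-P_{\mu\mu}+2\sigma k_0w_\mu)\big]=-\epsilon^2\sigma(1-k_0w_\mu).\tag{22}$$

The matrix $P$ cancels, and the result is negative by Eq. (19). The variables $\zeta$ decouple from the others at linear order, by parity, and are damped by Eq. (11).

*A trapping region.* Let $X=(\varphi,y,\xi,\zeta)$. The preceding steps give a quadratic norm, equivalent to the Euclidean norm uniformly in $\epsilon$, in which the linear flow contracts at a rate of at least $c\epsilon^2$, with $c>0$. We take its $\zeta$ part to be $\sum_l|\zeta_l|^2$.

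The nonlinear terms of the normal form carry a factor $\epsilon^2$, and the remainder is $O(\epsilon^5)$. Passing from $a$ to $y$ costs one power of $\epsilon$. The *exact* Eq. (6) therefore satisfies, for small $X\neq0$,

$$\|X\|^{\boldsymbol\cdot}\le-c\epsilon^2\|X\|+C\big(\epsilon\|X\|^2+\epsilon^4\big),\tag{23}$$

for all values of the remaining angles $\phi_0,\dots,\phi_M$.

At $\|X\|=\epsilon^{3/2}$ the right side equals $-c\epsilon^{7/2}+2C\epsilon^4$, which is negative for small $\epsilon$. So the flow points strictly inward on the boundary of

$$\mathcal U=\{\|X\|\le\epsilon^{3/2}\}\times\mathbb T^{M+1}.\tag{24}$$

This set is compact and has nonempty interior in the $2N$-dimensional phase space. It is also invariant under a common rotation of all the $A_n$.

## VI. Results and discussion

We can now state the result for the circuit.

**Theorem.** *Let $m\ge3$, $M\ge1$ and $N=2m+M$. Let $\alpha\in(3\pi/8,\pi/2)$ lie outside a finite set depending on $m$ and $M$, and let $I_0<\dots<I_M$ be the solution of Eqs. (12) and (13) found in Sec. IV. There is a constant $C=C(m,M,\alpha)$ with the following property.*

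*For every sufficiently small $\epsilon>0$ and all $0<\rho<\rho_0(\epsilon)$, the circuit (1)–(3) has a compact trapping region with nonempty interior. Every solution starting in it satisfies the following for all $\tau\ge0$.*

1. *The intensity $|B_n|^2$ is within $C\epsilon$ of $I_0$ at the antinodes and of $I_n$ at the drifting sites. At the nodes, $\epsilon/C\le|B_n|\le C\epsilon$.*

2. *All phase differences among the $2m$ sites $-2m+1,\dots,0$ remain bounded.*

3. *For $0\le n\le M$,*
$$|\Phi_n(\tau)-\Phi_n(0)-\Omega_n\tau|\le C\epsilon(1+\kappa\tau),\qquad \Omega_n=1+\rho-\kappa I_n.$$
*Consecutive values of $\Omega_n$ differ by more than $\kappa$.*

4. *For $0\le n<j\le M$,*
$$\limsup_{\tau\to\infty}\Big|\frac1\tau\int_0^\tau e^{i(\Phi_n-\Phi_j)}\,d\tau'\Big|\le C\epsilon.$$

*These conclusions persist under all sufficiently small changes of the component values, whether or not the oscillators remain identical.*

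*Proof.* Fix $\epsilon$ and consider Eq. (5) on $\mathcal U$. The rotation $i(1+\rho)A$ is tangent to the boundary. The term $\kappa\mathcal N$ points inward, with a normal component at least a positive multiple of $\rho$. The remainder is $O(\rho^{3/2})$, so $\mathcal U$ is trapping for small $\rho$. We take $\rho$ small enough that $|B-A|\le\epsilon^2$. Statement 1 then holds at the active sites.

At a node between two antinodes, the bracket in Eq. (7) has modulus $2I_0^{-1/2}\sin(\theta_j/2)+O(\epsilon)$. This is bounded away from zero because $\theta_j>0$, and the phase of the bracket relative to the antinodes is constant up to $O(\epsilon)$.

At the last node, $l=M+1$, the antinode term in Eq. (7) dominates the drifting term because $I_0<I_M$. The ratio $B_l/B_{l+1}$ therefore stays in a fixed half-plane that excludes zero. The antinode phase differences are confined by the definition of $\mathcal U$. This proves statements 1 and 2.

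On $\mathcal U$, the normal-form angles obey $\phi_n'=1+\rho-\kappa[I_n+O(\epsilon)]$ and differ from $\Phi_n$ by $O(\epsilon)$, for $0\le n\le M$. With Eq. (16), this gives statement 3.

For $\Psi=\phi_n-\phi_j$, the integral of $\Psi'e^{i\Psi}$ is bounded, while $\Psi'=\kappa[I_j-I_n+O(\epsilon)]$. This gives statement 4.

Finally, a small change of components changes the vector field only slightly on the compact region. The strict inward condition and the estimates therefore persist, with $C$ enlarged if necessary. ∎

The maximal invariant set in $\mathcal U$ is asymptotically stable, and its limit sets are weak chimeras in the sense of Ref. [5], applied to the phases (4). The theorem gives more than that definition asks for, since every drifting oscillator slips against the cluster and against every other drifting oscillator. Rotating or reflecting the ring gives further attractors, so the position of the domains is set by the initial condition alone. For $N=32$, the theorem covers every even $M$ from 2 to 26.

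The locked domain does not fade as it grows. The map $\theta_j\mapsto\theta_{j+1}$ has slope $\cos(\delta+\theta_j)/\cos(\delta-\theta_{j+1})<1$, so the increments of $\theta_j$ decrease and $\delta-\theta_{m-1}<\delta/(m-1)$. The last of Eqs. (13) then gives

$$I_0=4\cos^2\alpha+O(1/m).$$

The tail of the exponential kernel $(1+\gamma S)^{-1}$ enters only the remainder of Eq. (5), so the mechanism is local. It also applies to the Stuart–Landau ring

$$\dot A_n=\mu_0A_n-(\Gamma+i)|A_n|^2A_n+\epsilon e^{-i\alpha}(A_{n+1}-2A_n+A_{n-1}).\tag{25}$$

Take $\mu_0=2\epsilon\cos\alpha-\epsilon^2\sigma>0$ and $\Gamma>0$, so that each isolated unit has a single attracting limit cycle. Equation (25) differs from Eq. (6) by a uniform rotation and the term $-\Gamma|A_n|^2A_n$. For sufficiently small $\Gamma$, the proof above applies with $B=A$, $\kappa=1$, and $1+\rho$ replaced by $2\epsilon\sin\alpha$. **Statements 1–4 thus also hold for the nearest-neighbor Stuart–Landau ring at large shear.**

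The scope of the theorem is limited in three ways.

- It uses the model law for $R_2$ at $bV^2\approx1$, rather than the diodes of the laboratory circuit. Its parameter set is open but may be narrow, and the thresholds for $\epsilon$ and $\rho$ depend on $m$, $M$ and $\alpha$.
- The state is amplitude-mediated in the sense of Ref. [19]. Its locked domain alternates between large and small amplitudes, and its drifting oscillators are slower than the cluster. The measured drifting oscillators in Ref. [12] are faster, so we do not identify the two states.
- Incoherence here means statements 3 and 4. We have not shown that the drift is chaotic.

## VII. Conclusions and future work

We have proved that a homogeneous ring of model Wien-bridge oscillators has attracting stationary chimeras, with arbitrarily large locked and drifting domains. They occur in a window of phase lags that is the same for all sizes, apart from finitely many values for each size. The drifting oscillators form a staircase of frequencies whose slow modes are stable by the identity (21). The internal modes of the locked domain are damped because of the cancellation in Eq. (22).

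It remains open whether one choice of components works for all large rings, and whether the excluded resonances produce chaotic attractors. The traveling domains of Ref. [12] also still lack a proof. Experimentally, one could look for the present state in a circuit whose $R_2$ has a current maximum. Its signatures would be a common DC offset and the frequency staircase $\Omega_n$.

## Appendix

**1. Derivation of Eq. (5).** Let $\bar W$ be the output voltage at the equilibrium. Write $V=\bar V+hx$ and $W=\bar W+hq$, with $x,x'=O(\rho^{1/2})$. We have $Gf'(\bar V)=d$, $Ghf''(\bar V)=-1$ and $Gh^2=O(\rho)$. Equation (2) therefore gives

$$q=(1+2\gamma+d)x-3\gamma Sx-\tfrac12x^2+O(\rho^2),$$

where the time derivative of the error is also $O(\rho^2)$. Inserting this in Eq. (1) and using Eq. (3), we find

$$x''+x=-xx'-2\kappa\epsilon^2\sigma x'-2\rho x+3\rho Sx+3(\rho-\gamma)Sx'+O(\rho^2).$$

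For $\beta=(x-ix')/2$ this reads

$$\beta'=i(1+\rho)\beta-\tfrac12(\beta^2-\bar\beta^2)-\kappa\epsilon^2\sigma\beta+\tfrac32(\rho-\gamma-i\rho)S\beta+O(\rho)\bar\beta+O(\rho^2).$$

The coefficient of $S\beta$ equals $\kappa\epsilon e^{-i\alpha}$.

The substitution $\beta=z+\frac i2z^2+\frac i6\bar z^2$ removes the quadratic terms and produces the resonant cubic term $-\frac i6|z|^2z$. The other cubic monomials and the terms linear in $\bar z$ are nonresonant with $z'=iz$, so a further near-identity polynomial substitution removes them. Setting $z=\sqrt{6\kappa}\,A$ gives Eq. (5).

**2. Derivation of Eqs. (9)–(11).** Put $K=e^{-i\alpha}$, and write $A_l=\epsilon Z_l$ at the nodes. At an active site, $\dot A_n=-i|A_n|^2A_n+\epsilon F_n$, where

$$F_n=K\sum_{\text{active }j=n\pm1}A_j+\epsilon K\sum_{\text{nodes }l=n\pm1}Z_l-\epsilon\sigma A_n.$$

Differentiating Eq. (7) gives

$$\dot\zeta_l=i\epsilon K\sum_{n=l\pm1}\frac{\bar F_n}{\bar A_n^2}-\epsilon^2(\sigma+i|Z_l|^2)Z_l.$$

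In the variables $(\phi,J,\zeta)$, the vector field is thus exactly $Y_0+\epsilon Y_1+\epsilon^2Y_2$, with $Y_0=(-J,0,0)$. Both $Y_1$ and $Y_2$ are trigonometric polynomials in $\phi$ of degree at most 3.

We apply the usual averaging procedure [20]. Call a harmonic $e^{i\nu\cdot\phi}$ *resonant* if $\nu_1=\dots=\nu_M=0$ and the antinode entries of $\nu$ sum to zero. For any other harmonic of degree at most 12, Eq. (8) keeps $\omega=-\nu\cdot J$ away from zero on a fixed neighborhood of the chosen intensities.

A nonresonant term $\epsilon^j(Q_\phi,Q_J,Q_\zeta)e^{i\nu\cdot\phi}$ is removed by a shift $\epsilon^j(U_\phi,U_J,U_\zeta)e^{i\nu\cdot\phi}$ of the variables, where

$$i\omega U_J=Q_J,\qquad i\omega U_\zeta=Q_\zeta,\qquad i\omega U_\phi=Q_\phi-U_J.$$

Terms of order $\epsilon^j$ have degree at most $3j$. Four steps therefore leave only resonant terms and a uniform remainder $O(\epsilon^5)$.

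Every step respects the symmetry $\phi\to\phi+s\mathbf 1$, $\zeta\to e^{is}\zeta$. Resonant harmonics are unchanged by this shift of $\phi$, so the normal form commutes with $\zeta\to e^{is}\zeta$ alone. Taking $s=\pi$ gives the parity stated in Sec. III.

The field $Y_1$ does not depend on $\zeta$ and has no resonant part. The second-order normal form is consequently the resonant part of $Y_2+(DY_1)U_1$, where $U_1$ is the first-order shift.

*Bonds between active sites.* In $(DY_1)U_1$, products from different bonds are nonresonant, so we can treat one bond $(n,j)$ at a time. Put $\psi=\phi_j-\phi_n$, $\Delta=J_n-J_j$ and $Q=\sqrt{J_nJ_j}$. The bond adds $2\epsilon Q\cos(\psi-\alpha)$ to $\dot J_n$ and $\epsilon(Q/J_n)\sin(\psi-\alpha)$ to $\dot\phi_n$, with corresponding terms at $j$. The first-order shifts are

$$\tilde J_n=\frac{2Q}{\Delta}\sin(\psi-\alpha),\qquad \tilde\phi_n=\frac Q\Delta\Big(\frac2\Delta-\frac1{J_n}\Big)\cos(\psi-\alpha),$$

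$$\tilde J_j=\frac{2Q}{\Delta}\sin(\psi+\alpha),\qquad \tilde\phi_j=\frac Q\Delta\Big(\frac2\Delta+\frac1{J_j}\Big)\cos(\psi+\alpha).$$

The coefficient of $\epsilon^2$ in $\dot J_n$ is the average over $\psi$ of

$$Q\Big(\frac{\tilde J_n}{J_n}+\frac{\tilde J_j}{J_j}\Big)\cos(\psi-\alpha)-2Q(\tilde\phi_j-\tilde\phi_n)\sin(\psi-\alpha).$$

This average equals

$$2\sin2\alpha\Big(\frac{J_n}{\Delta}+\frac{J_nJ_j}{\Delta^2}\Big)=\frac{2\sigma J_n^2}{(J_n-J_j)^2}.$$

The corresponding average in $\dot\phi_n$ depends only on $J$ and is part of $g_n$.

*Bonds through nodes.* A node $l$ between the active sites $n$ and $r$ adds

$$\epsilon^2\big[-ie^{i\delta}\,(1+\bar A_n/\bar A_r)+K\bar A_n\zeta_l\big]$$

to $\bar A_n\dot A_n=\tfrac12\dot J_n+iJ_n\dot\phi_n$, because $iK^2=-ie^{i\delta}$. The constant term has real part $\sigma$, and the term in $\zeta_l$ is nonresonant. The ratio $\bar A_n/\bar A_r$ is resonant only when both sites are antinodes, and it then equals $-\sqrt{J_n/J_r}\,e^{i(\phi_r-\phi_n)}$. Adding the linear damping gives Eqs. (9) and (10).

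*The node equations.* The $\zeta$ component of $(DY_1)U_1$ has only harmonics with $\sum\nu_n=1$, which are nonresonant. In $Y_2$, the terms coming from $\bar F_n/\bar A_n^2$ have $\sum\nu_n=1$ or $2$, and are also nonresonant. The resonant part of $-(\sigma+i|Z_l|^2)Z_l$ is $-(\sigma+i\varpi_l)\zeta_l$, with

$$\varpi_l=|\zeta_l|^2+2\big\langle|Z_l-\zeta_l|^2\big\rangle,$$

where the brackets denote the resonant part. This is Eq. (11).
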